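\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Viol}{\mathsf{Viol}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\DCG}{\mathsf{DCGreedy}}
\newcommand{\Pool}{\mathsf{GrowPool}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{A Pigeonhole Proof for Distributed Submodular Maximization}
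\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbosa, Ene, Nguyen, and Ward showed that greedy-like algorithms for constrained submodular
maximization can be run in $O(1/\eps)$ MapReduce rounds while losing only $O(\eps)$ in the
approximation ratio. We give a short proof of their theorem, including its applications to hereditary
and matroid constraints. We run Clarkson's sampling algorithm for linear programming and stop it after
$1/\eps$ iterations. The elements that an iteration overlooks are never overlooked again, so some
iteration overlooks at most an $\eps$ fraction of the optimal value. Unlike earlier proofs of the
approximation guarantee, this argument involves no probability and no continuous extension. The
sampling serves only to bound the space.
\end{abstract}

\section{Introduction}

Many tasks in summarization, clustering, and sensor selection ask for a feasible set that maximizes a
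submodular function. The basic tools for such problems are the greedy algorithm~\cite{NWF78,FNW78} and
the continuous greedy algorithm~\cite{CCPV11,FNS11}. Both make a long chain of choices, each of which
depends on the previous ones and requires a look at the whole dataset. This is costly when the data is
spread over many machines.

Barbosa, Ene, Nguyen, and Ward~\cite{BENW16} proved that a constant number of rounds of communication
is nevertheless enough to nearly match both algorithms. Their result applies to every sequential
algorithm with a certain \emph{consistency} property. Kazemi, Minaee, Feldman, and
Karbasi~\cite{KMFK21} later streamlined the algorithm and its analysis, and theirs is the simplest
general proof that we know of. In this paper we show that a different algorithm admits a more
elementary proof.

\subsection{Our Contributions}

Throughout, $f$ is a non-negative submodular function on a ground set of size $n$, and $\opt$
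maximizes $f$ over a hereditary family $\I$. Consistency is defined in Section~\ref{sec:generic}.

\mypar{A generic parallel algorithm.} Our main contribution is the proof of the following form of the
theorem of~\cite{BENW16}.

\begin{restated}{thm:generic}
Let $\Alg$ be a consistent $\alpha$-approximation algorithm whose output sets have at most $s$
elements. For every $\eps>0$, there is an $O(1/\eps)$-round algorithm that uses space
$O(\sqrt{ns}/\eps)$ per machine and $O(n)$ in total, reports failure with probability at most $1/10$,
and otherwise returns a feasible set of value at least $(1-\eps)\alpha f(\opt)$.
\end{restated}

The statement is slightly stronger than the original. The dataset is not duplicated, it may be split
among the machines arbitrarily, and the algorithm never returns a bad answer. Table~\ref{tab:results}
gives a comparison. The two main applications in~\cite{BENW16} follow, and we prove both in full.

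\mypar{A parallel greedy algorithm.}
\begin{restated}{thm:greedy}
For every hereditary constraint and every $\eps>0$, an $O(1/\eps)$-round MapReduce algorithm finds a
$(1-\eps)\alpha$-approximate solution with probability at least $9/10$. Here $\alpha$ is the ratio that
the sequential greedy algorithm achieves for the problem.
\end{restated}

\mypar{A parallel continuous greedy algorithm.}
\begin{restated}{thm:matroid}
For every matroid constraint and every $\eps>0$, an $O(1/\eps)$-round MapReduce algorithm finds an
$(\alpha-5\eps)$-approximate solution with probability at least $7/10$. Here $\alpha=1-1/e$ if $f$ is
monotone, and $\alpha=1/e$ otherwise.
\end{restated}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Citation & Rounds & Total space & Guarantee holds & Proof of the guarantee\\ \hline
\cite{BENW16} & $O(1/\eps)$ & $O(n/(\alpha\eps))$ & with const.\ probability
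  & Lov\'asz extension, potential\\ \hline
\cite{KMFK21,CDK24} & $O(1/\eps)$ & $O(n)$ & in expectation
  & Lov\'asz extension, averaging\\ \hline
Theorem~\ref{thm:generic} & $O(1/\eps)$ & $O(n)$ & for every output & pigeonhole\\ \hline
\end{tabular}
\caption{Ways to parallelize a consistent $\alpha$-approximation with a loss of $O(\eps)$.}
\label{tab:results}
\end{table}

\subsection{Techniques}

Suppose that we run the sequential algorithm on a subset $N$ of the data. Call an element outside $N$ a
\emph{violator} if the algorithm would select it, were it added to $N$. Consistency implies that the
solution found on $N$ competes with $\opt$ minus the violators.

In the earlier proofs, the violators appear only in the analysis, and the algorithm collects each of
them with some probability. One must therefore follow this probability for each optimal element and
each round, relate it to the growth of a pool of collected elements, and translate probabilities into
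function values using the Lov\'asz extension.

We instead collect \emph{all} the violators, since each machine can simply test its own elements. Two
independent observations finish the proof. First, a collected element never violates again, so the sets
of violators from different iterations are disjoint. By submodularity, one of $R$ disjoint sets can be
deleted from $\opt$ at a cost of at most $f(\opt)/R$. Second, if $N$ includes a fresh random sample,
then there are few violators, so they fit on one machine. The first observation does not mention
randomness, and the second mentions neither $f$ nor $\opt$.

\subsection{Related Work}

Two-round algorithms with constant approximation ratios were developed in~\cite{MZ15,BENW15}, following
Mirzasoleiman et al.~\cite{MKSK13}. The framework of~\cite{BENW16}, from which we take the notion of
consistency, repeats such a round on $\Theta(1/(\alpha\eps))$ copies of the data. Its proof shows that
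each round either finds a good solution or makes progress in expectation, and concludes with a
potential function and an amplification step. Kazemi et al.~\cite{KMFK21} removed the copies and
replaced the case analysis by an average over the rounds. They treat a cardinality constraint, and
Chen, Dey, and Kuhnle~\cite{CDK24} observed that the method works for other consistent algorithms. The
fact that an element enters the pool only once already drives the argument of~\cite{KMFK21}, where it
bounds a sum of probabilities. Liu and Vondr\'ak~\cite{LV19} gave a simple thresholding algorithm for
the special case of a monotone function and a cardinality constraint. See~\cite{BFLS26} for recent work
on the related setting of randomly ordered streams.

The loop that we use, which alternates between sampling and adding all violators, is due to
Clarkson~\cite{Cla95}; see~\cite{GMRS08} for an abstract treatment. Our bound on the number of
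violators is the sampling lemma of G\"artner and Welzl~\cite{GW01}. The independence argument behind it
also appears in~\cite{BENW15,BENW16,KMFK21}. Kumar et al.~\cite{KMVV15} brought a similar
sample-and-test step to submodular maximization. They discard the elements that do not violate, and
their nearly optimal algorithms use a logarithmic number of rounds. Clarkson runs his loop until no
violator remains, which may take a number of iterations proportional to the dimension. What we add is
that, for a submodular objective, the loop can be cut off after $1/\eps$ iterations. We are not aware
of an earlier proof along these lines.

\section{The model}
\label{sec:model}

We work in the same MapReduce model as~\cite{BENW16}, namely the MPC model~\cite{BKS13}. The $n$
elements are spread over machines whose combined space is $O(n)$. The number of machines and the space
of each are at most $n^{1-\Omega(1)}$. In a round, a machine computes locally and then sends and
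receives at most as much data as it can store. It can evaluate $f$ and test feasibility on the elements
that it holds. As in~\cite{BENW16}, we regard $\eps$ as fixed when checking these bounds, we assume
that the sets output by the sequential algorithm have size $n^{1-\Omega(1)}$, and we do not charge for
the scratch space of a black-box algorithm. The two concrete algorithms below run in linear space and
polynomial time.

\section{Preliminaries}

A function $f:2^V\to\mathbb{R}_+$ is \emph{submodular} if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all
$A,B\subseteq V$. A family $\I\subseteq 2^V$ of \emph{feasible} sets is \emph{hereditary} if it is
closed under taking subsets. We write $n=|V|$, $k=\max_{S\in\I}|S|$, and $A+u=A\cup\{u\}$. By
decreasing $\eps$, we may assume that $1/\eps$ is an integer and at least $2$.

The following standard fact is the only use of submodularity in the generic proof.

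\begin{lemma}\label{lem:pigeon}
If $B_1,\dots,B_R$ are pairwise disjoint and $O\subseteq V$, then
$f(O\setminus B_r)\ge(1-1/R)f(O)$ for some $r$.
\end{lemma}
\begin{proof}
Let $O_r=O\setminus(B_1\cup\dots\cup B_r)$, with $O_0=O$. The sets $O_{r-1}$ and $O\setminus B_r$ have
union $O$ and intersection $O_r$, so
\[ f(O)-f(O\setminus B_r)\le f(O_{r-1})-f(O_r). \]
The right-hand sides add up to $f(O)-f(O_R)\le f(O)$, so one of them is at most $f(O)/R$.
\end{proof}

\section{A Generic Parallel Algorithm}
\label{sec:generic}

Let $\Alg$ be a deterministic algorithm; randomized algorithms are covered in
Appendix~\ref{sec:random}. On input $N\subseteq V$, it outputs a feasible solution
$\Sol(N)\subseteq N$ and a set $\Rel(N)\subseteq N$ of \emph{relevant} elements, each of size at most
$s$, where $s\ge1$. The set of \emph{violators} of $N$ is
\[ \Viol(N)=\{u\in V\setminus N : u\in\Rel(N+u)\}. \]
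We require the two properties of~\cite{BENW16}, for every $N\subseteq V$.\footnote{In~\cite{BENW16},
the hypothesis of consistency is printed as $\Rel(N+u)=\Rel(N)$ for all $u\in D$. The analysis there
applies the property whenever $u\notin\Rel(N+u)$ for all $u\in D$ (see the set $P'_r$), and we state
the form that is used. The two forms agree for the greedy and continuous greedy algorithms. In general
the printed form can be vacuous, for example if $\Rel(N)$ is empty exactly when $|N|$ is even.}
\begin{enumerate}
\item ($\alpha$-Approximation) $f(\Sol(N))\ge\alpha f(S)$ for every feasible $S\subseteq N$.
\item (Consistency) If $D\subseteq V\setminus N$ contains no violator of $N$, then
$\Sol(N\cup D)=\Sol(N)$.
\end{enumerate}

\mypar{The algorithm.} Algorithm~\ref{alg:pool} maintains one growing set $C$, the \emph{pool}. We set
$R=1/\eps$ and $\rho=\sqrt{s/n}$, and we give each machine space $O(L)$, where $L=20R\sqrt{ns}$. We
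assume $L\le n$, since otherwise a single machine can run $\Alg$ on $V$.

\begin{algorithm}[ht]
\caption{$\Pool$}\label{alg:pool}
$C\gets\emptyset$\;
\For{$r\gets1$ \KwTo $R$}{
  Add each element of $V\setminus C$ to $C$ independently with probability $\rho$\;
  $S_r\gets\Sol(C)$ and $B_r\gets\Viol(C)$\;
  $C\gets C\cup B_r$\;
}
\Return the best of $S_1,\dots,S_R$\;
\end{algorithm}

\mypar{The analysis.} We bound the resources first and the quality of the solution second.

\begin{lemma}\label{lem:size}
With probability at least $9/10$, the final pool has at most $L$ elements.
\end{lemma}
\begin{proof}
Fix the pool $C$ at the start of an iteration, and let $N$ be the pool after sampling. For
$u\notin C$, let $q_u=\Pr[u\in\Rel(N+u)]$. The set $N+u$ does not depend on whether $u$ is sampled, so
\[ \Pr[u\in\Viol(N)]=(1-\rho)q_u \qquad\text{and}\qquad \Pr[u\in\Rel(N)]=\rho q_u. \]
Summing over $u\notin C$ gives $\Ex|\Viol(N)|\le\Ex|\Rel(N)|/\rho\le s/\rho$. Each iteration thus adds
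at most $\rho n+s/\rho=2\sqrt{ns}$ elements in expectation, and Markov's inequality applies.
\end{proof}

\mypar{Implementation.} A coordinator stores the pool, and $m=\lceil n/L\rceil\le L$ workers store at
most $L$ elements of $V$ each. The total space is $O(n)$. In an iteration, the workers send their
sampled elements to the coordinator, which computes $S_r$ and broadcasts the pool. The broadcast takes
two rounds: the coordinator sends each worker a $1/m$ share of the pool, and each worker forwards its
share to all the others. The workers then test their own elements and send back the violators. Before
sending elements, the workers announce how many they have, and the coordinator reports failure if the
pool would exceed $L$. So an iteration takes $O(1)$ rounds, in which each machine sends and receives
$O(L)$ words.

\begin{theorem}\label{thm:generic}
Let $\Alg$ be a consistent $\alpha$-approximation algorithm whose output sets have at most $s$
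elements. For every $\eps>0$, there is an $O(1/\eps)$-round algorithm that uses space
$O(\sqrt{ns}/\eps)$ per machine and $O(n)$ in total, reports failure with probability at most $1/10$,
and otherwise returns a feasible set of value at least $(1-\eps)\alpha f(\opt)$.
\end{theorem}
\begin{proof}
We run $\Pool$ as above; Lemma~\ref{lem:size} bounds the probability of failure. Let $N$ be the input
of $\Alg$ in iteration $r$. By consistency, adding the feasible set $\opt\setminus B_r$ to $N$ does not
change the solution. Hence
\begin{equation}\label{eq:compete}
f(S_r)=f\bigl(\Sol(N\cup(\opt\setminus B_r))\bigr)\ge\alpha f(\opt\setminus B_r).
\end{equation}
The set $B_r$ is disjoint from $N$, which contains $B_1,\dots,B_{r-1}$. By Lemma~\ref{lem:pigeon}, the
right-hand side of~\eqref{eq:compete} is therefore at least $(1-\eps)\alpha f(\opt)$ for some $r$.
\end{proof}

This is the whole proof. Since failure is detected, restarting gives an algorithm that always succeeds
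and takes $O(1/\eps)$ rounds in expectation.

\section{A Parallel Greedy Algorithm}

On input $N$, the algorithm $\Greedy$ starts from $S=\emptyset$. Among the elements
$u\in N\setminus S$ with $S+u\in\I$, it repeatedly adds one that maximizes $f(S+u)-f(S)$, as long as
this gain is positive. Ties are broken by a fixed order on $V$. As in~\cite{BENW16}, its ratio $\alpha$
for a problem is a guarantee that holds for every input $N\subseteq V$. For monotone $f$, it is $1-1/e$
under a cardinality constraint and $1/(p+1)$ under a $p$-system constraint~\cite{NWF78,FNW78,CCPV11}.

\begin{theorem}\label{thm:greedy}
For every hereditary constraint and every $\eps>0$, an $O(1/\eps)$-round MapReduce algorithm finds a
$(1-\eps)\alpha$-approximate solution with probability at least $9/10$. Here $\alpha$ is the ratio that
the sequential greedy algorithm achieves for the problem.
\end{theorem}
\begin{proof}
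We apply Theorem~\ref{thm:generic} with $\Sol=\Rel=\Greedy$ and $s=k$. Consistency was observed
in~\cite{BENW15}, and we recall the argument. If the runs on $N$ and $N\cup D$ differ, then at the
first difference the latter picks some $u\in D$. The run on $N+u$ makes the same earlier picks and then
picks $u$ as well. So $D$ contains a violator.
\end{proof}

\section{A Parallel Continuous Greedy Algorithm}
\label{sec:cg}

Now let $\I$ be a matroid of rank $k$. Following~\cite{BENW16}, we take for $\Alg$ the measured
continuous greedy algorithm~\cite{FNS11}, discretized as in~\cite{BV14}. For $\bx\in[0,1]^V$, let
$Z(\bx)$ contain each element $u$ independently with probability $x_u$, and define
\[ F(\bx)=\Ex[f(Z(\bx))],\qquad w_u(\bx)=\Ex[f(Z(\bx)+u)-f(Z(\bx))]. \]
Algorithm~\ref{alg:dcg} performs $1/\eps$ \emph{phases} of $k$ \emph{steps} each, so we may take
$s=k/\eps$. An element $u\in V$ is \emph{eligible} at a step of phase $t$ if $u\notin W_t$ and
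$W_t+u\in\I$. The \emph{estimate} $\tilde w_u$ at that step is the average of $f(Z+u)-f(Z)$ over
$\ell=\Theta(k^2\eps^{-4}\log(n/\eps))$ independent samples $Z$ of $Z(\bx)$. The seed $b$ has an
independent block for the estimate of each element of $V$ at each step, and one more block for the
rounding, which is described in Appendix~\ref{sec:dcg}.

\begin{algorithm}[ht]
\caption{$\DCG(N,b)$}\label{alg:dcg}
$\bx\gets\mathbf{0}$\;
\For{$t\gets1$ \KwTo $1/\eps$}{
  $W_t\gets\emptyset$\;
  \For{$i\gets1$ \KwTo $k$}{
    \If{some eligible element of $N$ has a positive estimate}{
      Let the \emph{winner} $u$ be one with the largest estimate (ties by a fixed order)\;
      $W_t\gets W_t+u$ and $x_u\gets x_u+\eps(1-x_u)$\;
    }
  }
}
\Return the rounding of $\bx$ as $\Sol(N,b)$, and $\bigcup_tW_t$ as $\Rel(N,b)$\;
\end{algorithm}

For $u\notin N$ and a fixed seed, the runs on $N$ and $N+u$ agree until $u$ first wins. This describes
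the set $\Viol(N,b)$ of violators in terms of the run on $N$ alone:
\begin{quote}
$(\ast)$ An element $u\notin N$ is a violator if and only if, at some step of the run on $N$, it is
eligible, has a positive estimate, and beats the winner (if there is one).
\end{quote}
Using $(\ast)$, the usual analysis of continuous greedy gives the analogue of~\eqref{eq:compete}. We
include the proof in Appendix~\ref{sec:dcg}.

\begin{lemma}\label{lem:dcg}
Let $\alpha=1-1/e$ if $f$ is monotone, and $\alpha=1/e$ otherwise. For every $N\subseteq V$, with
probability at least $9/10$ over $b$,
\[ f(\Sol(N,b))\ge\alpha f(\opt\setminus\Viol(N,b))-4\eps f(\opt). \]
\end{lemma}

\begin{theorem}\label{thm:matroid}
For every matroid constraint and every $\eps>0$, an $O(1/\eps)$-round MapReduce algorithm finds an
$(\alpha-5\eps)$-approximate solution with probability at least $7/10$. Here $\alpha=1-1/e$ if $f$ is
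monotone, and $\alpha=1/e$ otherwise.
\end{theorem}
\begin{proof}
The guarantee follows from Lemma~\ref{lem:dcg} and Theorem~\ref{thm:random}, the randomized version of
Theorem~\ref{thm:generic}. To implement an iteration, the coordinator runs $\DCG$ on the pool and
broadcasts the winner of each step together with its estimate, which takes $O(s)$ words. From this list
a worker recovers $\bx$ and $W_t$ at every step, and tests its own elements outside the pool using
$(\ast)$. Each block of the seed is read once, by one machine. That machine can generate it on the fly,
so the seed is never stored or sent.
\end{proof}

\appendix

\section{Parallelizing Randomized Algorithms}
\label{sec:random}

Suppose that $\Alg$ also takes a random seed $b$, and that its output sets have size at most $s$ for
every seed. Let $\Viol(N,b)=\{u\notin N:u\in\Rel(N+u,b)\}$. We run $\Pool$ with $R=2/\eps$ and
$L=20R\sqrt{ns}$, drawing a fresh seed in each iteration. The machines must agree on the seed. If it
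fits on a machine, it is broadcast with the pool; for $\DCG$ we saw that it need not be sent at all.

\begin{theorem}\label{thm:random}
Suppose that for every $N\subseteq V$, with probability at least $9/10$ over $b$,
\begin{equation}\label{eq:random}
f(\Sol(N,b))\ge\alpha f(\opt\setminus\Viol(N,b))-\gamma f(\opt).
\end{equation}
Then, with probability at least $7/10$, the pool never exceeds $L$ and $\Pool$ returns a set of value
at least $((1-\eps)\alpha-\gamma)f(\opt)$.
\end{theorem}
\begin{proof}
The seed of an iteration is independent of the pool and the sample. So the proof of
Lemma~\ref{lem:size} applies after conditioning on the seeds, and \eqref{eq:random} fails in at most
$R/10$ iterations in expectation. By Markov's inequality, with probability at least $4/5$ it holds in
at least $R/2=1/\eps$ iterations. Apply Lemma~\ref{lem:pigeon} to the sets $B_r$ of these iterations.
\end{proof}

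This covers the randomized framework of~\cite[Appendix~B]{BENW16}. Its consistency and
$(\alpha,\eps,\delta)$-approximation properties, applied to $N$ and
$\opt\setminus(N\cup\Viol(N,b))$, give~\eqref{eq:random} with $\gamma=\eps$ and probability
$1-\delta$. That framework assumes $\alpha\delta\le\eps$. So either $\delta\le1/10$, or
$\alpha<10\eps$ and a ratio of $\alpha-O(\eps)$ is trivial.

\section{Analysis of $\DCG$}
\label{sec:dcg}

We prove Lemma~\ref{lem:dcg} along the lines of~\cite{FNS11,BV14,BENW16}. We use two standard facts
about the sequential problem, in which $\vee$ denotes the coordinatewise maximum.

\begin{lemma}[\cite{FNS11}]\label{lem:fns}
If $f$ is non-negative and submodular and $x_u\le a$ for all $u$, then
$F(\bx\vee\one_O)\ge(1-a)f(O)$ for every $O\subseteq V$.
\end{lemma}

\begin{lemma}[Swap rounding~\cite{CVZ10}]\label{lem:swap}
Given independent sets $W_1,\dots,W_T$ of a matroid, one can sample in polynomial time an independent
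set $Y\subseteq\bigcup_tW_t$ such that $\Ex[h(Y)]\ge\Ex[h(Z(\by))]$ for every submodular function $h$,
where $\by=\frac1T\sum_t\one_{W_t}$.
\end{lemma}

Fix $N$ and consider the run on $N$. We may assume $f(\opt)>0$. Let $T=1/\eps$,
$O=\opt\setminus\Viol(N,b)$, and $\eta=\eps f(\opt)/k$. Let $\bx(t)$ be the vector at the end of phase
$t$, with $\bx(0)=\mathbf{0}$.

\mypar{The estimates.} If $u$ is eligible, then $Z(\bx)+u$ is a union of at most $T+1$ feasible sets.
Since $f$ is subadditive, each sample $f(Z+u)-f(Z)$ is at most $2f(\opt)/\eps$ in absolute value. The
state before a step does not depend on that step's blocks of the seed. Conditioned on this state,
Hoeffding's inequality gives
\[ \Pr\bigl[|\tilde w_u-w_u(\bx)|>\eta\bigr]\le2\exp\bigl(-\ell\eps^4/(8k^2)\bigr). \]
By a union bound, with probability at least $19/20$, the estimates of all eligible elements of $V$ at
all steps have error at most $\eta$. We assume that this happens.

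\mypar{One phase.} Fix a phase $t$. Let $g_i\ge0$ be the estimate of the winner of step $i$, with
$g_i=0$ if there is no winner. As $F$ is linear in each coordinate, a step with winner $u$ changes $F$
by $\eps w_u(\bx)$. So in either case, step $i$ changes $F$ by at least $\eps(g_i-\eta)$.

We can list $O$ as $o_1,\dots,o_q$, with $q\le k$, so that $o_i$ is eligible at step $i$. To do so,
choose $o_q,\dots,o_1$ in this order. When $o_i$ is chosen, $i$ elements of $O$ remain, while $W_t$ has
fewer than $i$ elements before step $i$, so the exchange axiom provides $o_i$.

The estimate of $o_i$ at step $i$ is at most $g_i$. This holds by the choice of the winner if
$o_i\in N$, and by $(\ast)$ otherwise. By submodularity,
$\max\{w_u(\bx),0\}=(1-x_u)\max\{\partial_uF(\bx),0\}$ does not increase as $\bx$ grows. Since
$g_i\ge0$, it follows that $g_i\ge w_{o_i}(\bx(t))-\eta$. Summing over the steps and using
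submodularity once more,
\begin{align*}
F(\bx(t))-F(\bx(t-1))&\ge\eps\sum_{o\in O}w_o(\bx(t))-2\eps k\eta\\
&\ge\eps\bigl(F(\bx(t)\vee\one_O)-F(\bx(t))\bigr)-2\eps^2f(\opt).
\end{align*}

\mypar{All phases.} A coordinate is raised at most once per phase, so $x_u(t)\le1-(1-\eps)^t$. Hence
$F(\bx(t)\vee\one_O)\ge c_tf(O)$, where $c_t=1$ for monotone $f$, and $c_t=(1-\eps)^t$ in general by
Lemma~\ref{lem:fns}. Thus
$(1+\eps)F(\bx(t))\ge F(\bx(t-1))+\eps c_tf(O)-2\eps^2f(\opt)$, and therefore
\[ F(\bx(T))\ge f(O)\sum_{t=1}^T\frac{\eps\,c_t}{(1+\eps)^{T-t+1}}-2\eps f(\opt). \]
For monotone $f$, the sum equals $1-(1+\eps)^{-T}\ge1-1/e-\eps$. In general, $1/(1+\eps)\ge1-\eps$
shows that it is at least $(1-\eps)^{T+1}\ge1/e-\eps$. In both cases,
$F(\bx(T))\ge\alpha f(O)-3\eps f(\opt)$.

\mypar{The rounding.} We have $\bx(T)\le\by=\eps\sum_t\one_{W_t}$. Sample $Y$ as in
Lemma~\ref{lem:swap}, and keep each $u\in Y$ independently with probability $x_u(T)/y_u$. The result
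$S$ is feasible. The function $h(Y)=\Ex[f(S)\mid Y]$ is submodular, and thinning $Z(\by)$ in this way
yields $Z(\bx(T))$. So $\Ex[f(S)]\ge F(\bx(T))$. Since $0\le f(S)\le f(\opt)$, we have
$f(S)\ge F(\bx(T))-\eps f(\opt)$ with probability at least $\eps$. The algorithm returns the best of
$3/\eps$ independent trials, which meets this bound with probability at least $1-e^{-3}>19/20$.

Altogether, $f(\Sol(N,b))\ge\alpha f(O)-4\eps f(\opt)$ with probability at least $9/10$. This proves
Lemma~\ref{lem:dcg}. \qed

\end{document}
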